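\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Jj}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ct}{\widetilde C}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of the Naie--Reider vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naie and Reider showed that $H^1(X,\Theta_X(-K_X))=0$ for a minimal
complex surface of general type with $c_2(X)<\frac56K_X^2$ and without
$(-2)$- or $(-3)$-curves. We give a short proof of this theorem.

As in their work, a non-zero class produces a twisted vector field along
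an effective divisor. We use the Hodge index theorem to select one
component of this divisor, and obtain a contradiction by looking at the
zeros of the field on that curve.

We also show that the constant $5/6$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth minimal complex surface of general type, with tangent
bundle $\Theta_X$ and canonical divisor $K_X$. The first order
deformations of $X$ form the group $H^1(X,\Theta_X)$. Its twist
$H^1(X,\Theta_X(-K_X))$ governs the deformations which keep a smooth
canonical curve fixed. Naie and Reider \cite{NR} call the elements of the
latter group twisted Kodaira--Spencer classes, and their main result is
the following criterion for the absence of such classes.

\begin{thm}[{\cite[Theorem 1.1]{NR}}]\label{t:main}
Let $X$ be a smooth minimal complex surface of general type with
$c_2(X)/K_X^2<5/6$. Assume that no smooth rational curve on $X$ has
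self-intersection $-2$ or $-3$. Then
\[
  H^1(X,\Theta_X(-K_X))=0 .
\]
\end{thm}

Our purpose is to give a short proof of this statement. We start as in
\cite{NR}, by turning a cohomology class into a vector field along a
divisor.

\begin{pro}\label{p:field}
Assume that $K_X$ is ample, that $c_2(X)/K_X^2<5/6$, and that
$H^1(X,\Theta_X(-K_X))\neq0$. Then $K_X=L+E$, where
\begin{enumerate}
\item[(i)] $K_X\cdot L>0$ and $L^2>\frac14K_X^2$;
\item[(ii)] $E$ is a non-zero effective divisor, and
$\Theta_X(-L)\otimes\Oo_E$ has a global section $v$ which vanishes at
only finitely many points.
\end{enumerate}
\end{pro}

This proposition is contained in \cite[\S\S2--3]{NR}, which builds on the
method of \cite{R2}. The same goes for the division of the components of
$E$ into those which are invariant under $v$ and those which are
transverse to it (types I and II in \cite{NR}). We include the proofs.
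Extensions of the tangent bundle by untwisted classes have recently been
studied, in Picard number one, by Bogomolov and Zhgoon \cite{BZ}.

The bulk of the argument in \cite{NR} comes after this point. It uses the
Zariski decomposition of $L$, determines that of $E$, sorts the rational
components of $E$ into several families, and compares their
multiplicities with those of their neighbours, in order to prove that
$E^2\geq E\cdot L^+$, where $L^+$ is the positive part of $L$.

We replace all of this by the choice of a single curve. Let $B$ be the
reduced sum of the transverse components. Subtracting $B$ from $L$ does
not decrease the self-intersection, and the Hodge index theorem then
gives an invariant component $C$ with
\[
  (L-B)\cdot C>\tfrac12\,K_X\cdot C .
\]
The subtraction is suggested by \cite[Lemma 3.2]{NR}, where $B$ is shown
to lie in the negative part of $L$. The inequality forces $C$ to be
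rational and leaves room for at most one zero of $v$ on its
normalization. By adjunction, $C$ is then a $(-3)$-curve or a cuspidal
curve with $C^2=-1$. In the second case a residue computation in the
manner of Camacho and Sad \cite{CS} gives $C^2=6$. The cuspidal case is
not treated in \cite{NR}; see Remark~\ref{r:cusp}.

Apart from standard surface theory, we quote only the three classical
results of Bogomolov and Miyaoka collected in Theorem~\ref{t:BM}, all of
which are also used in \cite{NR}. An input of this strength is to be
expected. Indeed, we show that Theorem~\ref{t:main} implies the
Bogomolov--Miyaoka--Yau inequality for surfaces with $K$ ample and
$K^2\geq5$, and that $5/6$ cannot be improved. We leave open the
question, raised in \cite{NR}, whether the hypothesis on $(-3)$-curves is
needed.

Proposition~\ref{p:field} is proved in \S2. The curve $C$ is found in \S3
and ruled out in \S4. The optimality of $5/6$, which is not needed for
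the proof, is the subject of \S5.

\medskip
\textsc{Notation and conventions.}
We write $K$ for $K_X$ and $\Omega_X$ for the cotangent bundle. A
$(-n)$-curve is a smooth rational curve of self-intersection $-n$.
Components of divisors are reduced and irreducible. The numbering of
\cite{NR} is that of the arXiv version.

A minimal surface of general type without $(-2)$-curves has ample
canonical divisor, so \emph{we assume from now on that $K$ is ample}. A
divisor $D$ is called \emph{positive} if $D^2>0$ and $K\cdot D>0$. Such a
divisor is big, by Riemann--Roch. The Hodge index theorem is used in two
forms: $K^2D^2\leq(K\cdot D)^2$ for every $D$, and
$D\cdot D'\geq\sqrt{D^2\,D'^2}$ for positive $D$ and $D'$.

\section{From a twisted class to a vector field along $E$}

Here are the results that we quote.

\begin{thm}[Bogomolov, Miyaoka]\label{t:BM}\
\begin{enumerate}
\item[(a)] A vector bundle on $X$ with $c_1=0$ and $c_2<0$ has a
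saturated subsheaf, of smaller rank, whose first Chern class is positive.
\item[(b)] No rank one subsheaf of $\Omega_X$ has positive first Chern
class.
\item[(c)] If $\Ff\subset\Omega_X$ is locally free of rank two and
$c_1(\Ff)$ is positive, then $c_1(\Ff)^2\leq3c_2(\Ff)$.
\end{enumerate}
\end{thm}

Part (a) is Bogomolov's instability theorem \cite{Bog},
\cite[Theorem 7.3.3]{HL}. For (b), see \cite{Bog} or
\cite[Lemma 10]{Mi1}. Part (c) follows from \cite[Remark 4.18]{Mi2}, also
recalled in \cite[\S4]{CLSY}. It states that
$c_1(\Ff)^2\leq3c_2(\Ff)+\frac14N^2$, where $N$ is the negative part of
the Zariski decomposition of $c_1(\Ff)$, and we have $N^2\leq0$.

\begin{proof}[Proof of Proposition~\ref{p:field}]
A non-zero element of $H^1(X,\Theta_X(-K))=\Ext^1(\Omega_X,\Oo_X(-K))$
is a non-split extension
\begin{equation}\label{e:ext}
  0\lra\Oo_X(-K)\lra\Tt\lra\Omega_X\lra0 .
\end{equation}
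We have $c_1(\Tt)=0$ and $c_2(\Tt)=c_2(X)-K^2<0$. By (a), $\Tt$ has a
saturated subsheaf $\Ff$ of rank at most two with $L=c_1(\Ff)$ positive.

Since $\Ff$ is saturated, $\Ff\cap\Oo_X(-K)$ is either $0$ or
$\Oo_X(-K)$. Hence the image of $\Ff$ in $\Omega_X$ has first Chern class
$L$ or $L+K$. Both are positive, so by (b) the image has rank two. Thus
$\Ff$ has rank two and injects into $\Omega_X$. It is reflexive, hence
locally free, and $\Tt/\Ff\cong\Jj_Z(-L)$, where $\Jj_Z$ is the ideal
sheaf of a finite subscheme $Z$. Now (c) gives
\[
  -\tfrac16K^2>c_2(\Tt)=c_2(\Ff)-L^2+\deg Z\geq-\tfrac23L^2 ,
\]
which proves (i).

Consider the map $s:\Tt\to\Tt/\Ff\subset\Oo_X(-L)$ and its restriction
$e:\Oo_X(-K)\to\Oo_X(-L)$. The map $e$ is non-zero because
$\Ff\cap\Oo_X(-K)=0$, and it is not an isomorphism because \eqref{e:ext}
does not split. So it vanishes on a non-zero effective divisor
$E\in|K-L|$. Passing to quotients, $s$ induces a map
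\[
  v:\Omega_X\lra\coker e=\Oo_E(-L)
\]
which is surjective outside $Z$. This is the section required in (ii).
\end{proof}

\section{Invariant and transverse components of $E$}

Let $L$, $E$ and $v$ be as in Proposition~\ref{p:field}. On a small open
subset of $X$ we can trivialize $\Oo_X(-L)$ and lift $v$ to a holomorphic
vector field $w$. We call $w$ a \emph{representative} of $v$. It is
determined up to multiplication by a unit and addition of a vector field
divisible by a local equation of $E$.

Let $C$ be a component of $E$, with local equations $c$. The functions
$w(c)|_C$ glue to a section of $\Oo_C(C-L)$. We say that $C$ is
\emph{invariant} if this section is zero, and \emph{transverse}
otherwise. Let $A$ be the reduced sum of the invariant components and $B$
that of the transverse ones. Either may be zero.

The next lemma is a version of the usual formulas for curves on a
foliated surface; compare \cite[Chapter 2]{Br} and \cite[\S3]{NR}.

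\begin{lem}\label{l:types}
Let $C$ be a component of $E$ and $\nu:\Ct\to C$ its normalization.
\begin{enumerate}
\item[(1)] If $C$ is transverse, then $L\cdot C\leq C^2$.
\item[(2)] If $C$ is invariant, then $v$ induces a non-zero holomorphic
section $v_C$ of $\Theta_{\Ct}(-\nu^*L)$. It vanishes at every point of
$\Ct$ lying over a singular point of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), the line bundle $\Oo_C(C-L)$ has a non-zero section, so its
degree is non-negative.

For (2), note that the local flow of a representative $w$ preserves every
invariant component. It therefore fixes the singular points of $A$, which
are isolated. The flow on $C$ lifts to $\Ct$, and the lifted flow fixes
the finitely many points above them. Its generator is a holomorphic
vector field which vanishes at these points and agrees with $w|_C$ over
the smooth locus of $C$. These generators glue to $v_C$, which is
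non-zero since $v$ has finitely many zeros.
\end{proof}

We can now select the curve on which the proof takes place.

\begin{pro}\label{p:curve}
We have $2K\cdot E<K^2$, and $E$ has an invariant component $C$ such that
\[
  2(L-B)\cdot C>K\cdot C .
\]
\end{pro}

\begin{proof}
Put $M=L-B$ and $D=E+B$, so that $K=M+D$. If $\Gamma$ is a transverse
component, then $B\cdot\Gamma\geq\Gamma^2\geq L\cdot\Gamma$ by
Lemma~\ref{l:types}. Thus
\begin{equation}\label{e:transv}
  M\cdot\Gamma\leq0\quad\text{for every transverse }\Gamma ,
\end{equation}
and in particular $M\cdot B\leq0$.

Since $K\cdot L\geq\sqrt{K^2L^2}>\frac12K^2$, we have
$0\leq K\cdot B\leq K\cdot E<\frac12K^2$. It follows that $K\cdot M>0$
and that
\[
  B^2\leq\frac{(K\cdot B)^2}{K^2}<\tfrac14K^2<L^2 .
\]
If $B^2>0$, then $B$ is positive and $L\cdot B\geq\sqrt{L^2B^2}>B^2$,
which contradicts $M\cdot B\leq0$. Hence $B^2\leq0$ and
\[
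  M^2=L^2-2M\cdot B-B^2\geq L^2>\tfrac14K^2 .
\]

As for $L$, this gives $K\cdot M>\frac12K^2$. So
$0<K\cdot D<\frac12K^2$, and therefore
$D^2\leq(K\cdot D)^2/K^2<\frac12K\cdot D$. In other words,
\[
  (2M-K)\cdot D=K\cdot D-2D^2>0 .
\]
The divisor $D$ is effective and has the same components as $E$. One of
them, say $C$, must satisfy $(2M-K)\cdot C>0$. By \eqref{e:transv}, it is
not transverse.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We need one more fact, whose proof is given after that of the theorem.

\begin{lem}\label{l:cusp}
Let $C$ be an invariant component with $2C\leq E$, whose only singularity
is an ordinary cusp $p$. If $v_C$ has a simple zero over $p$ and no other
zero, then $C^2=6$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $H^1(X,\Theta_X(-K))\neq0$, and take $C$ as in
Proposition~\ref{p:curve}. Let $m\geq1$ be its multiplicity in $E$, let
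$g$ be the genus of $\Ct$, and let $z$ be the number of zeros of $v_C$,
counted with multiplicity. Then $L\cdot C=2-2g-z$, so
\[
  0<\tfrac12\,K\cdot C<(L-B)\cdot C=2-2g-z-B\cdot C .
\]
Here $B\cdot C\geq0$, as $C$ is not a component of $B$. Hence $g=0$ and
$z+B\cdot C\leq1$.

\smallskip
\emph{First case: $z+B\cdot C=0$.}
By Lemma~\ref{l:types}, $C$ is smooth and meets no other component of
$E$. So $E\cdot C=mC^2$, and adjunction gives
\[
  2=L\cdot C=K\cdot C-mC^2=-2-(m+1)C^2 .
\]
Thus $C^2=-4/(m+1)\geq-2$ and $K\cdot C\leq0$. This is impossible, since
$K$ is ample.

\smallskip
\emph{Second case: $z+B\cdot C=1$.}
Now $(L-B)\cdot C=1$, so $K\cdot C=1$. Since $K^2>2K\cdot E\geq2$, the
Hodge index theorem gives $C^2<1$, while adjunction gives
$C^2=2p_a(C)-3$. By hypothesis $C$ is not a $(-3)$-curve. Therefore
$p_a(C)=1$ and $C^2=-1$.

As $g=0$, the curve $C$ has exactly one singular point $p$, which is a
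node or an ordinary cusp. By Lemma~\ref{l:types}, a node would give
$z\geq2$. So $p$ is a cusp, $z=1$ and $B\cdot C=0$. It follows that
$L\cdot C=1$ and $E\cdot C=0$, whence
\[
  (E-mC)\cdot C=m>0 .
\]
The components of $E-mC$ which meet $C$ are invariant, because
$B\cdot C=0$. They can meet it only at $p$, because $v_C$ has no other
zero. Since $p$ is a double point of $C$, we get $m\geq2$.
Lemma~\ref{l:cusp} now gives $C^2=6$, a contradiction.
\end{proof}

Lemma~\ref{l:cusp} is an instance of the Camacho--Sad formula \cite{CS},
extended to singular curves by Suwa \cite{Su}. It is well known that
formulas of this kind need the field only to finite order along the
curve; compare \cite{ABT}. Our field is defined only on $E$, so we do the
computation directly.

\begin{proof}[Proof of Lemma~\ref{l:cusp}]
Choose a rational function $f$ on $X$ which is a local equation of $C$ at
$p$. Its divisor is $C-G$, where the support of $G$ does not contain $p$,
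and $G\cdot C=C^2$. Let $w$ be a representative of $v$, and let
$a(t)\,\partial_t$ be the vector field that it induces on $\Ct$, in a
local coordinate $t$. Since $C$ is invariant, $w(f)/f$ has no pole along
$C$, and we can set
\[
  \omega=\nu^*\Big(\frac{w(f)}{f}\Big)\,\frac{dt}{a(t)} .
\]
This does not depend on $t$, and is unchanged when $w$ is multiplied by a
unit. It is also unchanged when we add to $w$ a field divisible by an
equation of $E$. Indeed, such a field vanishes at least twice along $C$,
while $f$ vanishes only once. So $\omega$ is a global meromorphic
$1$-form on $\Ct$.

Locally, write $f=cu$ and $w(c)=hc$, where $c$ is an equation of $C$, the
function $h$ is holomorphic, and $u$ is meromorphic with divisor $-G$.
Then
\[
  \omega=\nu^*h\,\frac{dt}{a(t)}+\frac{d(\nu^*u)}{\nu^*u}.
\]
Away from the cusp, $a$ does not vanish and the first term is
holomorphic. Hence the residues of $\omega$ away from the cusp add up to
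$-G\cdot C=-C^2$.

At $p$, the function $u$ is a unit. Choose analytic coordinates with
$c=y^2-x^3$ and $\nu(t)=(t^2,t^3)$, and write $a(t)=\lambda t+\cdots$,
with $\lambda\neq0$. Then
\[
  \nu^*w(x)=2\lambda t^2+\cdots,\qquad \nu^*w(y)=3\lambda t^3+\cdots .
\]
If $\mm$ is the maximal ideal of $p$ in $X$, this shows that
$w(x)\in\mm$ and that $w(y)\equiv3\lambda y$ modulo $\mm^2$. Therefore
\[
  h\,(y^2-x^3)=2y\,w(y)-3x^2\,w(x)\equiv6\lambda y^2\pmod{\mm^3}.
\]
So $h(p)=6\lambda$, and $\omega$ has residue $6$ at the point over $p$.
The residue theorem gives $6-C^2=0$.
\end{proof}

\begin{rem}\label{r:cusp}
In \cite[Proposition 3.7]{NR}, an invariant component with $L\cdot C>0$
is asserted to be smooth. This is deduced from formula (3.2) there, which
equates the number of zeros of $\nu^*v$ with $2-2g-L\cdot C$. That count
omits the ramification of $\nu$. For example, on the cusp $y^2=x^3$ the
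field $2x\,\partial_x+3y\,\partial_y$ vanishes twice as a section of
$\nu^*\Theta_X$, but it induces $t\,\partial_t$, which vanishes once.
This is why we include Lemma~\ref{l:cusp}.
\end{rem}

\section{The constant $5/6$}

\begin{pro}\label{p:sharp}
Let $Y$ be a smooth projective surface with $K_Y$ ample and
$K_Y^2\geq5$. There is a smooth double cover $X$ of $Y$, with $K_X$ ample
and without $(-2)$- or $(-3)$-curves, such that
\[
  \frac{c_2(X)}{K_X^2}=\frac34+\frac{c_2(Y)}{4K_Y^2}
  \qquad\text{and}\qquad H^1(X,\Theta_X(-K_X))\neq0 .
\]
\end{pro}

\begin{proof}
By Reider's theorem \cite{R1}, the system $|2K_Y|$ has no base points, so
it contains a smooth curve. Let $\pi:X\to Y$ be the double cover branched
along this curve with $\pi_*\Oo_X=\Oo_Y\oplus\Oo_Y(-K_Y)$, and let
$R\in|\pi^*K_Y|$ be the ramification curve. Then $K_X=2\pi^*K_Y=2R$ is
ample and has degree at least $2$ on every curve. This excludes $(-2)$-
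and $(-3)$-curves. The branch curve has Euler number $-6K_Y^2$, so
$c_2(X)=2c_2(Y)+6K_Y^2$, while $K_X^2=8K_Y^2$.

The cokernel of $d\pi:\Theta_X\to\pi^*\Theta_Y$ is the normal bundle of
the branch curve, namely $\Oo_R(2R)$. Twisting by $-K_X$, we obtain
\[
  0\lra\Theta_X(-K_X)\lra\pi^*\big(\Theta_Y(-2K_Y)\big)\lra\Oo_R\lra0 .
\]
The direct image of the middle term is
$\Omega_Y(-3K_Y)\oplus\Omega_Y(-4K_Y)$, which has no non-zero sections by
Theorem~\ref{t:BM}(b). Hence $H^0(\Oo_R)\neq0$ injects into
$H^1(X,\Theta_X(-K_X))$.
\end{proof}

If $Y$ is a smooth compact quotient of the ball, then
$K_Y^2=3c_2(Y)\geq9$ and $c_2(X)/K_X^2=5/6$. So Theorem~\ref{t:main}
becomes false if equality is allowed in its hypothesis. For an arbitrary
$Y$ as in Proposition~\ref{p:sharp}, the theorem forces
$c_2(X)/K_X^2\geq5/6$, which is the inequality $K_Y^2\leq3c_2(Y)$.

\end{document}
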